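# Non-Integral Dehn Surgery and One-Relator Quotients of Hyperbolic Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a closed hyperbolic 3-manifold such that every $k$-generator subgroup of $\pi_1Y$ is free, where $k$ is an absolute constant. We show that, apart from knots in finitely many homotopy classes, every non-integral surgery on every knot in $Y$ has positive simplicial volume. A weaker statement holds for integral surgeries. Both follow from a theorem on hyperbolic groups: under a similar freeness hypothesis, the classical results on killing a high power of an element already hold for the square, with finitely many conjugacy classes of exceptions.

## 1. Introduction

A group is *$k$-free* if each subgroup generated by at most $k$ elements is free. Let $Y$ be a closed orientable 3-manifold and $J$ a knot in $Y$, with exterior $M$ and meridian $\mu$. For a slope $\gamma$ on $\partial M$, write $M(\gamma)$ for the Dehn filling and $\Delta(\gamma,\mu)$ for the geometric intersection number of the two slopes. The surgery is *integral* if $\Delta(\gamma,\mu)=1$ and *non-integral* if $\Delta(\gamma,\mu)\ge2$.

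When $M$ is hyperbolic and two of its fillings are not, the distance between the two slopes is at most 8 [LM]. Sharper bounds are known for most pairs of degenerations, such as the bound 2 of Gordon and Luecke for a toroidal and a boundary-reducible filling [GL]. Here we take one filling to be a given hyperbolic manifold $Y$, and ask which knots in $Y$ have a surgery that destroys all of its hyperbolic geometry.

**Theorem 1.1.** *There is an absolute constant $k$ with the following property. Let $Y$ be a closed orientable hyperbolic 3-manifold with $\pi_1Y$ $k$-free.*

1. *There is a finite set of free homotopy classes in $Y$ such that, if a knot $J$ lies in none of them, then every non-integral surgery on $J$ has positive simplicial volume.*
2. *There are finitely many $\pi_1$-injective handlebodies in $Y$, of genus at most $k$, such that, if $J$ cannot be homotoped into any of them, then every integral surgery on $J$ has an aspherical prime summand.*

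Thus in (1) the surgered manifold is not $S^3$, a lens space, a Seifert fiber space, a graph manifold, or a connected sum of these. Nothing is assumed about the isotopy class of $J$.

The group $\pi_1Y$ is $k$-free if the injectivity radius of $Y$ is large [KW], so the theorem applies to a finite cover of every closed hyperbolic 3-manifold. It is also $k$-free if $\dim H_1(Y;\mathbb Z/2)\ge k+2$ and it contains no closed surface group of genus $g$ with $1<g<k$ [CS].

Theorem 1.1 comes from a result on one-relator quotients. Let $G$ be a group and $S\subset G-\{1\}$ a finite set. Call a normal subgroup $N$ of $G$ *$S$-small* if it is free, it is disjoint from $S$, and $H_j(G;\mathbb Q)\to H_j(G/N;\mathbb Q)$ is injective for all $j\ge2$.

**Theorem 1.2.** *There is an absolute constant $k$ with the following property. Let $G$ be a hyperbolic group in which every subgroup generated by at most $k$ elements is free and quasiconvex, and let $S\subset G-\{1\}$ be finite.*

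1. *For all $v$ outside finitely many conjugacy classes, and all $m\ge2$, the normal closure of $v^m$ is $S$-small. It is also contained in an $S$-small subgroup $N$ with $G/N$ hyperbolic.*
2. *There are finitely many free subgroups of rank at most $k$ such that, if $w$ is conjugate into none of them, then the normal closure of $w$ is $S$-small.*

Part (1) is false for $m=1$, and is false for $m=2$ if the freeness hypothesis is dropped. Examples are given in Section 6.

For large exponents $m$, results like (1) hold in all torsion-free hyperbolic groups, by work of Gromov, Olshanskii [O] and Delzant [D]. Small exponents have been studied mainly for free products. There the Freiheitssatz holds for $m\ge4$ [H], for $m\ge2$ when the factors embed in $PSL_2(\mathbb C)$ [FHR], and for $m=1$ when they are left-orderable [CL]. The difficulty is that $v^2$ need not satisfy any useful small cancellation condition, however long $v$ is.

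We get around this by enlarging $\langle v\rangle$ to a subgroup $V$ of bounded rank that absorbs all long overlaps. Since $V$ is free, one-relator theory applies inside $V$, and small cancellation theory applies to the conjugates of $V$. Section 2 recalls the small cancellation theorem. Sections 3 and 4 construct $V$. The case $m\ge2$ then follows quickly, in Section 5. The case $m=1$ needs a further argument, because $w$ may have consequences much shorter than itself, and is treated in Section 6. Theorem 1.1 is deduced in Section 7.

The graphs of least size in Section 3 follow Arzhantseva and Olshanskii [AO]; see also [KW]. The count in Lemma 3.4 is modeled on Gaboriau's independent generators [Ga]. Lemma 6.1 was suggested by the dependent subgroup theorem of Louder and Wilton [LW], although our proof uses only Magnus's method.

## 2. Small cancellation

Let $G$ be a torsion-free hyperbolic group, with $\delta$-hyperbolic Cayley graph $(X,d)$. Write $|g|=\lim d(x,g^nx)/n$. Only finitely many conjugacy classes have $|g|$ below a given bound.

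For a non-trivial quasiconvex subgroup $V$, let $Z_V$ be the union of the geodesics joining points of its limit set. Let $o(V,g)$ be the diameter of the intersection of the $r$-neighborhoods of $Z_V$ and $gZ_V$. Here $r$ is a sufficiently large constant depending only on $\delta$.

We use the small cancellation theorem of Delzant and Gromov [DG], as developed in [C, Section 6] and [DGO, Section 5], in the following form.

**Theorem 2.1.** *There is an absolute constant $\varepsilon\in(0,1)$ such that the following holds whenever $\ell$ is large enough in terms of $\delta$. Let $V\le G$ be quasiconvex and let $N_0$ be a non-trivial normal subgroup of $V$. Suppose that $o(V,g)\le\varepsilon\ell$ for all $g\notin V$, and that $|c|\ge\ell$ for all non-trivial $c\in N_0$. Let $N$ be the normal closure of $N_0$ in $G$. Then:*

1. *$N$ is the free product of the groups $gN_0g^{-1}$, as $g$ runs over a suitable set of representatives for $G/NV$;*
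2. *every non-trivial element of $N$ moves every point of $X$ at least $\varepsilon\ell$;*
3. *if $N_0$ has finite index in $V$, then $G/N$ is hyperbolic.*

To obtain this form, rescale $X$ by $A/\ell$, for a suitable absolute constant $A$, and cone off the translates of a neighborhood of $Z_V$. The conjugates of $N_0$ then form a very rotating family. By [DGO, Theorem 5.35], $N$ is a free product of some of these conjugates, and an element of $N$ lying in no conjugate of $N_0$ is loxodromic, with an axis through a cone point. This gives (2).

The same dichotomy, applied to the subfamily of $N$-conjugates of the free factors, shows that every $N$-orbit of cone points occurs among the factors. This gives (1). In the situation of (3), $G/N$ acts properly and cocompactly on the quotient of the cone-off, which is hyperbolic [C, Section 6].

**Lemma 2.2.** *In Theorem 2.1, suppose that $V$ is free, that $V/N_0$ is finite or a one-relator group, and that $\varepsilon\ell$ exceeds the word length of every element of $S$. Then $N$ is $S$-small.*

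*Proof.* By (1) and (2), $N$ is free and misses $S$. Since $V\cap N$ normalizes the free factor $N_0$ of $N$, we have $V\cap N=N_0$.

Use rational coefficients. As $N$ is free, the Hochschild–Serre spectral sequence gives an exact sequence
$$H_{j-1}(G/N;H_1N)\to H_j(G)\to H_j(G/N).$$
By (1), the module $H_1N$ is induced from the $V/N_0$-module $H_1N_0$. So the first term is $H_{j-1}(V/N_0;H_1N_0)$. For $j\ge2$, the spectral sequence for the free group $V$ identifies this with $H_{j+1}(V/N_0)$. That group vanishes for finite groups, and for one-relator groups by [L]. ∎

We now fix the constants
$$K=\lceil 3/\varepsilon\rceil,\qquad R=2K+2,\qquad k=2R+1,\qquad \eta=\frac1{20R}.$$
Note that $4/R\le\varepsilon$. From now on $G$ satisfies the hypothesis of Theorem 1.2 for this $k$. We write $O(1)$ for a quantity bounded in terms of $X$ alone.

## 3. Graphs of least volume

Let $\mathcal F$ be the set of non-trivial subgroups of $G$ of rank at most $k$. A *graph for* $V\in\mathcal F$ consists of:

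- a finite connected graph $\Gamma$ with no vertex of valency 1;
- an identification of $V$ with the deck group of the universal cover $T$ of $\Gamma$;
- a $V$-equivariant map $f:T\to X$ taking edges to edges.

The least possible number of edges of $\Gamma$ is the *volume* $\operatorname{vol}V$, and a graph realizing it is *minimal*.

The *nodes* of $\Gamma$ are its vertices of valency at least 3, or one chosen vertex if $\Gamma$ is a circle. They cut $\Gamma$ into at most $3k$ *arcs*. In a minimal graph, $f$ takes each lift of an arc to a geodesic.

**Lemma 3.1.** *The maps $f:T\to X$ of minimal graphs are quasi-isometric embeddings, with constants independent of $V\in\mathcal F$.*

*Proof.* Otherwise there is a sequence of minimal graphs $\Gamma_i$ whose best constants tend to infinity. After passing to a subsequence, we may assume that they are homeomorphic, and that each arc either spells a word independent of $i$ or is *long*, meaning that its length tends to infinity. In this proof, constants are independent of $i$.

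The nodes and the arcs that are not long form a subgraph of $\Gamma_i$. Call the components of its preimage in $T_i$ *blocks*. Their stabilizers have rank at most $k$, so are quasiconvex, and up to translation only finitely many blocks occur. Hence $f$ is a uniform quasi-isometric embedding on each block.

Let $a$ be a lift of a long arc, with an end $x$ in a block $B$, and let $a(t)$ be its vertex at distance $t$ from $x$. We can slide this end across $B$ to a vertex $y$, and then straighten the path from $y$ to $a(t)$, without changing the subgroup. By minimality,
$$d(fy,fa(t))\ge t.\tag{3.1}$$

Let $a'$ be another such lift, with an end $x'$ in $B$. We claim that
$$d(fa(t),fa'(t'))\ge t+d(fx,fx')+t'-\text{const}.\tag{3.2}$$
If $d(fx,fx')$ exceeds a certain constant, this follows from (3.1) and the quasiconvexity of $f(B)$. If not, then by hyperbolicity it suffices to bound those $t$, less than half the length of both arcs, for which $d(fa(t),fa'(t))$ is below a given constant. There are two cases.

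If the two ends have different images in $\Gamma_i$, slide the end of $a$ across $B$ and along $a'$ to $a'(t)$, and straighten. Minimality gives $t\le d(fa(t),fa'(t))$.

If they have the same image, then $a'=ha$ for some $h\ne1$ stabilizing $B$, and $h$ moves $fx$ a bounded distance. Since $G$ is torsion-free and hyperbolic, any point that $h$ moves a bounded distance is boundedly close to $\langle h\rangle fx\subset f(B)$. So $t$ is bounded by (3.1). This proves (3.2).

A reduced path in $T_i$ runs alternately through blocks and long arcs. In its image, replace each passage through a block by a geodesic. By (3.1) and (3.2), every subpath shorter than all the long arcs is a $(1,\text{const})$-quasigeodesic. By the local-to-global principle, for large $i$ the whole path is a uniform quasigeodesic. This contradicts the choice of the $\Gamma_i$. ∎

By the stability of quasigeodesics, whenever $y$ lies between $x$ and $z$ in $T$ we have
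$$d(fx,fy)+d(fy,fz)\le d(fx,fz)+O(1).\tag{3.3}$$
Also, if $U\le V$ is non-trivial and finitely generated, with minimal subtree $T_U\subset T$, then $f(T_U)$ is within Hausdorff distance $O(1)$ of $Z_U$.

By the *loop* of a non-trivial element of $V$ we mean the cyclically reduced loop in $\Gamma$ representing it.

**Lemma 3.2.** *Let $\Gamma$ be a minimal graph for $V$, and let $1\ne c\in V$.*

1. *Suppose the loop of $c$ contains at most $3kK$ non-overlapping subpaths, whose lifts have endpoints at distances $d_1,d_2,\dots$ in $X$. Then $|c|\ge\sum d_i-O(1)$.*
2. *The members of $\mathcal F$ of volume at most $L$ fall into finitely many conjugacy classes, and only finitely many of them contain $c$.*

*Proof.* By (3.3), $|c|=d(fx,cfx)+O(1)$ for $x$ on the axis of $c$ in $T$. Part (1) follows from a bounded number of further applications of (3.3).

For (2), there are finitely many graphs with at most $L$ edges labeled by generators of $G$. If the subgroup contains $c$, then the image of its tree passes within $O(1)$ of a fixed point of $Z_{\langle c\rangle}$. This leaves finitely many conjugates. ∎

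To compare volumes of different subgroups we need a substitute for distance in $X$ that is additive along $T$. Fix a large integer $D$, and call an unoriented reduced path of length $D$ in $T$ a *window*. Its *mass* is $d(fx,fy)/D\le1$, where $x$ and $y$ are its endpoints.

The mass $\operatorname{ms}(\pi)$ of a reduced path $\pi$ is the sum of the masses of the windows in it. If $\pi$ has length $n$ and its endpoints are at distance $t$ in $X$, then
$$(1-\eta)t-O(1)\le\operatorname{ms}(\pi)\le(1+\eta)t+O(1).\tag{3.4}$$
To see this, cut $\pi$ into consecutive windows and two short end pieces in each of the $D$ possible ways, and average. The triangle inequality and (3.3) give
$$t-2D\le\operatorname{ms}(\pi)\le t+C(n/D+2),$$
with $C$ independent of $D$. By Lemma 3.1, $n$ is at most linear in $t$. So (3.4) holds for a suitable $D$ depending only on $X$, which we now fix.

For $U\le V$ in $\mathcal F$, let $\operatorname{ms}(U)$ be the sum of the masses of the $U$-orbits of windows in $T_U$. This is always computed in the tree $T$ of a minimal graph for $V$.

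**Lemma 3.3.** $(1-\eta)\operatorname{vol}U-O(1)\le\operatorname{ms}(U)\le(1+\eta)\operatorname{vol}U+O(1)$.

*Proof.* Straightening the at most $3k$ arcs of $T_U/U$ gives a graph for $U$. With (3.4), this proves the first inequality.

For the second, let $f':T'\to X$ come from a minimal graph for $U$. Send each node $x$ of $T'$, equivariantly, to a vertex of $T$ whose image is within $O(1)$ of $f'x$, and send the arcs to reduced paths. The image of $T'$ is a $U$-invariant subtree $T''$, so it contains $T_U$.

The graph $T''/U$ has rank at most $k$ and a bounded number of leaves. Hence only $O(1)$ orbits of windows in $T''$ have in their interior a branch point of $T''$ or the image of a node. Every other window lies in the image of an arc of $T'$. Now apply (3.4) to these images. ∎

**Lemma 3.4.** *Let $U\le V$ be members of $\mathcal F$.*

1. *If $U$ lies in no proper free factor of $V$, then $\operatorname{vol}V\le(1+3\eta)\operatorname{vol}U+O(1)$.*
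2. *If $V=U*\langle g\rangle$ with $g\ne1$, then either $o(U,g)=O(1)$ or*
$$\operatorname{vol}V\le(1+3\eta)\operatorname{vol}U-o(U,g)+O(1).$$

*Proof.* In (1), the $V$-translates of $T_U$ cover $T$. Since $T_U$ has no leaves, every window with no branch point of $T$ in its interior lies in one of these translates. There are $O(1)$ other $V$-orbits of windows. So $\operatorname{ms}(V)\le\operatorname{ms}(U)+O(1)$. Now use Lemma 3.3 and $(1+\eta)/(1-\eta)\le1+3\eta$.

In (2), suppose that $t=o(U,g)$ is large. By Lemma 3.1, $T_U\cap gT_U$ contains a path whose endpoints are at distance at least $t-O(1)$ in $X$. In particular, the union of the $V$-translates of $T_U$ is connected, and so is all of $T$.

Form a graph $\mathcal G$ whose vertices are the $U$-orbits of windows in $T_U$. For each window $\sigma\subset T_U\cap gT_U$, join the orbit of $\sigma$ to that of $g^{-1}\sigma$ by an edge.

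A circuit in $\mathcal G$ would give an element $u_ng^{\pm1}\cdots u_1g^{\pm1}$, with $n\ge1$ and $u_i\in U$, taking some window to itself. Since the circuit does not backtrack, this word is reduced in $U*\langle g\rangle$. That is impossible, because $V$ acts freely on $T$. So $\mathcal G$ is a forest.

Mass is constant on each component of $\mathcal G$, and each component has one more vertex than it has edges. The sum of the masses of the components is therefore $\operatorname{ms}(U)$ minus the total mass of the windows in $T_U\cap gT_U$. As in (1), all but $O(1)$ of the $V$-orbits of windows are represented in $\mathcal G$. By (3.4),
$$\operatorname{ms}(V)\le\operatorname{ms}(U)-(1-\eta)t+O(1).$$
The result follows from Lemma 3.3. ∎

## 4. Subgroups with small overlaps

**Proposition 4.1.** *Let $\lambda$ be large enough in terms of $X$. Suppose that $w\ne1$ lies in a subgroup of rank at most $R$ and volume at most $\lambda$. Then $w$ lies in some $V\in\mathcal F$ such that:*

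1. *the loop of $w$ crosses every edge of a minimal graph for $V$;*
2. *$o(V,g)\le2\operatorname{vol}V+O(1)$ for all $g\notin V$;*
3. *$o(V,g)\le2\lambda/R$ for all $g\notin V$.*

*Proof.* Among the members of $\mathcal F$ containing $w$, choose $V_0$ to minimize
$$\Phi(V)=\operatorname{vol}V+\frac{\lambda}{R}\operatorname{rank}V.$$
By hypothesis $\Phi(V_0)\le2\lambda$. So $\operatorname{vol}V_0\le2\lambda$, and $n=\operatorname{rank}V_0$ satisfies $n\le2R=k-1$.

Suppose that $V_0\le V'\in\mathcal F$ and that $V_0$ lies in no proper free factor of $V'$. By Lemma 3.4(1),
$$\operatorname{vol}V'\le\operatorname{vol}V_0+6\eta\lambda+O(1)<\operatorname{vol}V_0+\lambda/R.\tag{4.1}$$
The minimality of $\Phi(V_0)$ then forces $\operatorname{rank}V'\ge n$. Passing to free factors, we see that no subgroup of rank less than $n$ contains $V_0$.

It follows that (4.1) holds for every subgroup of rank $n$ containing $V_0$. By Lemma 3.2(2) there are finitely many of these. Let $V$ be a maximal one. Note that $\operatorname{vol}V\le3\lambda$.

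If the loop of $w$ missed an edge of a minimal graph for $V$, then $w$ would lie in a subgroup of rank less than $n$ and volume less than $\operatorname{vol}V$. By (4.1), this subgroup would have smaller $\Phi$ than $V_0$. This proves (1).

Let $g\notin V$. By the maximality of $V$, the free group $\langle V,g\rangle$ has rank $n+1$, so it is $V*\langle g\rangle$. If $o(V,g)=O(1)$, then (2) and (3) hold. Otherwise Lemma 3.4(2) gives
$$o(V,g)\le(1+3\eta)\operatorname{vol}V-\operatorname{vol}\langle V,g\rangle+O(1),$$
which implies (2). The minimality of $\Phi(V_0)$ gives $\operatorname{vol}\langle V,g\rangle\ge\operatorname{vol}V_0-\lambda/R$. With (4.1), we obtain
$$o(V,g)\le\frac{\lambda}{R}+6\eta\lambda+9\eta\lambda+O(1)=\frac{7\lambda}{4R}+O(1).$$
This implies (3). ∎

## 5. The case $m\ge2$

For $w\in V$, write $N_V(w)$ for the normal closure of $w$ in $V$.

**Lemma 5.1.** *Let $\Gamma$ be a graph for $V$, and let $1\ne c\in N_V(w)$.*

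1. *The loop of $c$ crosses every edge crossed by the loop of $w$.*
2. *If $w=v^m$, with $v\in V$ and $m\ge2$, then the loop of $c$ contains a full period of the loop of $v^{\pm1}$.*

*Proof.* Reading edges embeds $\pi_1\Gamma$ in the free group on the edges of $\Gamma$, and takes cyclically reduced loops to cyclically reduced words. In that group, (1) is Magnus's Freiheitssatz [LS, II.5.1], and (2) follows from Newman's spelling theorem [LS, IV.5.5]. ∎

*Proof of Theorem 1.2(1).* Let $\lambda=\operatorname{vol}\langle v\rangle$. Then $|v|\le\lambda\le|v|+O(1)$ by Lemma 3.2(1). After excluding finitely many conjugacy classes, we may assume that $\lambda$ is as large as we wish.

Apply Proposition 4.1 to $v$ to obtain $V$, and put $N_0=N_V(v^m)$ and $\ell=\lambda/2$. By Lemmas 5.1(2) and 3.2(1), every non-trivial $c\in N_0$ satisfies $|c|\ge|v|-O(1)\ge\ell$. For $g\notin V$ we have
$$o(V,g)\le2\lambda/R=4\ell/R\le\varepsilon\ell.$$
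By Lemma 2.2, the normal closure of $v^m$ in $G$ is $S$-small.

The group $V/N_0$ is a one-relator group with torsion, so it is residually finite by Wise's theorem [W]. By Lemma 3.1, the non-trivial $c\in V$ with $|c|<\ell$ form finitely many conjugacy classes of $V$, and none of them lies in $N_0$. Hence $N_0$ is contained in a finite-index normal subgroup $N_1$ of $V$ that misses them all. By Theorem 2.1(3) and Lemma 2.2, the normal closure $N$ of $N_1$ in $G$ is $S$-small, and $G/N$ is hyperbolic. ∎

## 6. The case $m=1$

Lemma 5.1(2) has no analog here, and enlarging $V$ may create shorter consequences of $w$. The next lemma shows that a consequence which crosses some edge only a few times is already a consequence in a subgroup of rank at most $R$.

**Lemma 6.1.** *Let $\Gamma$ be a graph for $V$, and let $e$ be an edge crossed by the loop of $w\in V$. Suppose that $1\ne c\in N_V(w)$ and that the loop of $c$ crosses $e$ at most $K$ times. Then there is a subgroup $H\le V$ of rank at most $R$ such that $w\in H$ and $c\in N_H(w)$.*

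*Proof.* Let $A\subset T$ be the axis of $w$, and let $\tilde e\subset A$ be a lift of $e$. Put
$$B=\{g\in V: g\tilde e\subset A\},\qquad H_1=\langle B\rangle.$$
The set $B$ is a finite union of cosets $\langle w\rangle g$, and it contains the stabilizer of $A$. If $g\tilde e\subset hA$, then $gH_1=hH_1$. Hence two translates $hA$ and $h'A$ that share a lift of $e$ satisfy $hH_1=h'H_1$.

*Step 1: $c$ is a product of at most $K$ conjugates of elements of $N_{H_1}(w)$.*

There is a disk with holes $P$ and a map $P\to\Gamma$ taking the outer boundary to the loop of $c$, and the boundary of each hole to the loop of $w^{\pm1}$. Choose $P$ with as few holes as possible. Make the map transverse to the midpoint of $e$, and let $E$ be the preimage of that point.

A simple closed curve in $P-E$ maps to a null-homotopic loop, by Lemma 5.1(1). By minimality, it encloses no hole.

Let $\Lambda$ be the union of the boundaries of the holes and the arcs of $E$ with both ends on holes. Let $\Lambda_0$ be a component of $\Lambda$, and let $D_0$ be the disk bounded by the outermost frontier curve of a regular neighborhood of $\Lambda_0$.

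The other frontier curves miss $E$, and so enclose no hole. Hence the disks $D_0$ belonging to different components are disjoint, and $\pi_1\Lambda_0$ generates $\pi_1(D_0\cap P)$. The curve $\partial D_0$ encloses a hole, so it meets $E$, and it does so only in arcs running from $\Lambda_0$ to the outer boundary. There are at most $K$ such arcs in all. Therefore $\Lambda$ has at most $K$ components.

Lift the map on the universal cover of $D_0\cap P$ to $T$. The boundaries of the holes lift to translates of $A$, and two that are joined by an arc of $E$ share a lift of $e$. We may therefore choose the lift so that all these translates have the form $hA$ with $h\in H_1$. Then $\pi_1(D_0\cap P)$ maps into $H_1$, and $\partial D_0$ represents an element $c_0\in N_{H_1}(w)$. Since $c$ is a product of conjugates of these elements, one for each component, Step 1 is proved.

By minimality, $c_0\ne1$. The lifts of $e$ crossed by one period of the lifted curve $\partial D_0$ are edges $h_1\tilde e,\dots,h_s\tilde e$, with $h_i\in H_1$ and $s\le K$.

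*Step 2: $\operatorname{rank}H_1\le K+2$.*

Otherwise there is an epimorphism $\psi:H_1\to\mathbb Z$ vanishing on $w,c_0,h_1,\dots,h_s$. Let $\Gamma'=T/\ker\psi$. Let $E_j$ be the set of images in $\Gamma'$ of the edges $h\tilde e$ with $h\in H_1$ and $\psi(h)=j$. Choose $t\in H_1$ with $\psi(t)=1$, and put $w_i=t^iwt^{-i}$. Then $N_{H_1}(w)$ is the normal closure of the $w_i$ in $\pi_1\Gamma'$.

The loop of $w_i$ crosses an edge of $E_j$ exactly when $j\in i+\psi(B)$. The set $\psi(B)$ is finite and contains 0. It is not $\{0\}$, since $B$ generates $H_1$. So the $w_i$ form a staggered system of relators in the free group on the edges of $\Gamma'$, and each involves at least two of the sets $E_j$.

By the Freiheitssatz for staggered presentations [LS, II.5.2], a consequence that involves $E_j$ only for $j$ in some interval follows from the relators with the same property. But $c_0$ involves only $E_0$. Hence $c_0=1$, a contradiction.

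Now let $H$ be generated by $H_1$ and the conjugating elements from Step 1. Its rank is at most $2K+2=R$. ∎

*Proof of Theorem 1.2(2).* By Lemma 3.2(2), we may assume that $w\ne1$ and that $w$ lies in no member of $\mathcal F$ of volume at most $L$, where $L$ is large in terms of $X$ and $S$.

Consider the pairs $(H,c)$ in which $H$ is a subgroup of rank at most $R$ containing $w$, and $1\ne c\in N_H(w)$. One such pair is $(\langle w\rangle,w)$. Choose a pair with $|c|$ least.

In a minimal graph for $H$, the arcs crossed by the loop of $w$ form a subgraph. It carries a subgroup $H'\ni w$ of rank at most $R$. Put $\lambda=\operatorname{vol}H'>L$. By Lemmas 5.1(1) and 3.2(1), $\lambda\le|c|+O(1)$, and so $|c|\ge\lambda/2$.

Let $V$ be given by Proposition 4.1, with minimal graph $\Gamma$. Then $\operatorname{vol}V>L$. Let $c'$ be a non-trivial element of $N_V(w)$ with $\ell=|c'|$ least. There are two cases.

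*Case 1: the loop of $c'$ crosses every edge of $\Gamma$ more than $K$ times.* By Lemma 3.2(1), $\ell\ge K\operatorname{vol}V-O(1)$. So for $g\notin V$, Proposition 4.1(2) gives
$$o(V,g)\le2\operatorname{vol}V+O(1)\le3\operatorname{vol}V-O(1)\le\varepsilon\ell.$$

*Case 2: the loop of $c'$ crosses some edge at most $K$ times.* The loop of $w$ crosses this edge, by Proposition 4.1(1). By Lemma 6.1, $c'$ occurs in one of the pairs considered above. Hence $\ell\ge|c|\ge\lambda/2$. For $g\notin V$, Proposition 4.1(3) gives
$$o(V,g)\le2\lambda/R\le4\ell/R\le\varepsilon\ell.$$

In both cases $\ell\ge L/2$, and Lemma 2.2 applies with $N_0=N_V(w)$. ∎

*Remark.* The exceptional subgroups in Theorem 1.2(2) cannot be replaced by finitely many conjugacy classes. If $a,b\in G$ do not commute, then $|a^nb|\to\infty$, while the normal closure of each $a^nb$ contains $[a,b]$.

*Remark.* Theorem 1.2(1) needs some freeness hypothesis. Let $\rho(a,b)$ be a long generic word. Then $\langle a,b\mid\rho\rangle$ is a torsion-free small cancellation group in which $\rho(b,a)\ne1$, and in which $\langle a\rangle$ and $\langle b\rangle$ are non-conjugate maximal cyclic subgroups. The HNN extension
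$$G=\langle a,b,s\mid\rho(a,b),\ s^{-1}as=b\rangle$$
is torsion-free, and is hyperbolic by [BF]. The elements $v_n=a^ns$ satisfy $|v_n|\to\infty$ and $v_n^{-1}av_n=b$. If $v_n^2$ is killed, conjugation by $v_n$ interchanges $a$ and $b$. So $\rho(b,a)$ lies in the normal closure of $v_n^2$ for every $n$.

## 7. Knots in hyperbolic 3-manifolds

*Proof of Theorem 1.1.* Let $G=\pi_1Y$. By the tameness theorem [A], [CG] and the covering theorem [Ca], a finitely generated subgroup of $G$ that is not quasiconvex is virtually a closed surface group. So finitely generated free subgroups are quasiconvex, and Theorem 1.2 applies.

Let $J$ represent $v\in G$, and let $m=\Delta(\gamma,\mu)\ge1$. The image of $\gamma$ in $G$ is $v^{\pm m}$. Suppose that $v^m$ lies in an $S$-small subgroup $N$, and put $\overline G=G/N$.

The homomorphism $\pi_1M\to\overline G$ kills both $\mu$ and $\gamma$, and takes $\pi_1\partial M$ to a finite cyclic group $C$. The induced map $(M,\partial M)\to(B\overline G,BC)$ extends over either filling solid torus, with the solid torus mapping into $BC$. So $[Y]$ and $[M(\gamma)]$ have the same image in
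$$H_3(\overline G,C;\mathbb Q)\cong H_3(\overline G;\mathbb Q).$$
This image is non-zero, since $Y$ is aspherical and $H_3(G;\mathbb Q)$ injects.

Suppose $m\ge2$. For $v$ outside finitely many conjugacy classes, Theorem 1.2(1) provides such an $N$ with $\overline G$ hyperbolic. Every class in $H^3(\overline G;\mathbb R)$ is then bounded, by Mineyev's theorem [M]. So some bounded class is non-zero on $[M(\gamma)]$, and $M(\gamma)$ has positive simplicial volume.

Suppose $m=1$. Represent each exceptional subgroup in Theorem 1.2(2) by a graph embedded in $Y$, and take regular neighborhoods. If $J$ cannot be homotoped into any of these handlebodies, then $N$ exists. Hence $H_3(\pi_1M(\gamma);\mathbb Q)\ne0$. A prime closed orientable 3-manifold that is not aspherical has finite or infinite cyclic fundamental group, so $M(\gamma)$ has an aspherical prime summand. ∎

We have not computed $k$, and the proof gives no estimate for the size of the exceptional sets. Nor does it treat manifolds whose groups are not $k$-free. The second example in Section 6 has no analog in $PSL_2(\mathbb C)$, where any two conjugate loxodromic elements generating a non-elementary group are interchanged by an involution. Theorem 1.1(1) may therefore hold for all closed hyperbolic 3-manifolds, but we have not proved this.

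## References

[A] I. Agol, *Tameness of hyperbolic 3-manifolds*, arXiv:math/0405568.

[AO] G. N. Arzhantseva and A. Yu. Olshanskii, *The class of groups all of whose subgroups with lesser number of generators are free is generic*, Math. Notes 59 (1996).

[BF] M. Bestvina and M. Feighn, *A combination theorem for negatively curved groups*, J. Differential Geom. 35 (1992); addendum and correction, 43 (1996).

[C] R. Coulon, *On the geometry of Burnside quotients of torsion free hyperbolic groups*, Internat. J. Algebra Comput. 24 (2014).

[Ca] R. D. Canary, *A covering theorem for hyperbolic 3-manifolds and its applications*, Topology 35 (1996).

[CG] D. Calegari and D. Gabai, *Shrinkwrapping and the taming of hyperbolic 3-manifolds*, J. Amer. Math. Soc. 19 (2006).

[CL] L. Chen and Y. Lodha, *The Wiegold problem and free products of left-orderable groups*, preprint, 2025.

[CS] M. Culler and P. B. Shalen, *Singular surfaces, mod 2 homology, and hyperbolic volume, II*, Topology Appl. 158 (2011).

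[D] T. Delzant, *Sous-groupes distingués et quotients des groupes hyperboliques*, Duke Math. J. 83 (1996).

[DG] T. Delzant and M. Gromov, *Courbure mésoscopique et théorie de la toute petite simplification*, J. Topol. 1 (2008).

[DGO] F. Dahmani, V. Guirardel and D. Osin, *Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces*, Mem. Amer. Math. Soc. 245 (2017).

[FHR] B. Fine, J. Howie and G. Rosenberger, *One-relator quotients and free products of cyclics*, Proc. Amer. Math. Soc. 102 (1988).

[Ga] D. Gaboriau, *Générateurs indépendants pour les systèmes d'isométries de dimension un*, Ann. Inst. Fourier 47 (1997).

[GL] C. McA. Gordon and J. Luecke, *Toroidal and boundary-reducing Dehn fillings*, Topology Appl. 93 (1999).

[H] J. Howie, *The quotient of a free product of groups by a single high-powered relator, I, II*, Proc. London Math. Soc. 59 (1989) and 61 (1990).

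[KW] I. Kapovich and R. Weidmann, *Nielsen methods and groups acting on hyperbolic spaces*, Geom. Dedicata 98 (2003).

[L] R. C. Lyndon, *Cohomology theory of groups with a single defining relation*, Ann. of Math. 52 (1950).

[LM] M. Lackenby and R. Meyerhoff, *The maximal number of exceptional Dehn surgeries*, Invent. Math. 191 (2013).

[LS] R. C. Lyndon and P. E. Schupp, *Combinatorial Group Theory*, Springer, 1977.

[LW] L. Louder and H. Wilton, *Negative immersions for one-relator groups*, Duke Math. J. 171 (2022).

[M] I. Mineyev, *Straightening and bounded cohomology of hyperbolic groups*, Geom. Funct. Anal. 11 (2001).

[O] A. Yu. Olshanskii, *On residualing homomorphisms and $G$-subgroups of hyperbolic groups*, Internat. J. Algebra Comput. 3 (1993).

[W] D. T. Wise, *The Structure of Groups with a Quasiconvex Hierarchy*, Ann. of Math. Studies 209, Princeton, 2021.
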